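\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Log}{\mathit{Log}_{>1}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\TIME}{\mathsf{TIME}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\io}{\mathsf{io}\text{-}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\APV}{\forall\mathsf{PV}}
\newcommand{\Sa}{\mathsf{S}}
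\newcommand{\Ta}{\mathsf{T}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\Va}{\mathsf{V}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\qry}{\mathit{qry}}
\newcommand{\out}{\mathit{out}}
\newcommand{\hyp}{\mathit{hyp}}
\newcommand{\q}[1]{\textup{``}\textit{#1}\textup{''}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf From self-inspecting computations to the consistency of circuit lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\Sa^1_2$, extended by all true $\forall\Pi^b_1$-sentences, is
consistent with $\TIME(t)\not\subseteq\Ppoly$ for every time bound $t$ that is
not polynomially bounded. Atserias and M\"uller (2026) obtained this for
$\Sa^1_2$ alone and exponential time. More generally, the extended theory
proves that time $t\le 2^n$ has circuits of size $s^{O(1)}$ if and only if
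$t=s^{O(1)}$. For $\EXP\not\subseteq\Ppoly$ we can also add
$\Sigma^b_2$-induction up to $|x|^{o(1)}$, just short of~$\Sa^2_2$. Finally, with
the same true axioms, reaching $\PSPACE$ would separate $\PT$ from $\PSPACE$,
and reaching $\Ta^1_2$ would refute a statement that holds relative to an
oracle.
\end{abstract}

\section{Introduction}

\noindent\textbf{Bounded arithmetic and circuit lower bounds.}
Buss' theories $\Sa^1_2\subseteq\Ta^1_2\subseteq\Sa^2_2\subseteq\cdots$
restrict induction to the levels of the polynomial hierarchy~\cite{buss}. The
first few of them already prove many theorems of complexity theory. Showing that
a conjectured circuit lower bound is consistent with such a theory thus rules
out a large class of refutations. A result of this kind has three parameters. One
wants a strong theory, a small complexity class, and a large circuit size.

\bigskip\noindent\textbf{Known consistency results.}
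Kraj\'i\v{c}ek and Oliveira~\cite{ko} showed that Cook's theory $\PV$ is
consistent with $\PT\not\subseteq\SIZE(n^k)$ for each fixed $k$; see
also~\cite{bm}. Their result extends to the theory $\APV$ of all true universal
$\PV$-sentences~\cite{bko}, and to $\PV$ with
$\Sigma^b_1$-replacement~\cite{jt}. For $\Sa^1_2$ it is known with $\NP$ in place
of $\PT$~\cite{bko}, and open for $\PT$; see~\cite{ckko,jt,oli}.

As for super-polynomial size, Atserias, Buss and M\"uller~\cite{abm} proved that
$\Va^0_2$ is consistent with $\NEXP\not\subseteq\Ppoly$. They also handled barely
super-polynomial nondeterministic time, and Thapen~\cite{thapen} added true
axioms to the theory. These results rest on the independence of the pigeonhole
principle and concern nondeterministic classes.

For $\Sa^1_2$ and deterministic time, the best result we know is the theorem of
Atserias and M\"uller~\cite{am} that $\Sa^1_2$ is consistent with
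$\EXP\not\subseteq\Ppoly$. They show that the inclusion implies a G\"odel-type
sentence which Takeuti~\cite{takeuti} had shown to be unprovable in $\Sa^1_2$.

\bigskip\noindent\textbf{Main contribution.}
We improve all three parameters of this theorem, and determine the exact range
of time and size bounds for which it holds.

By a {\em bound} we mean a nondecreasing function on $\N$ that is computable in
polynomial time when its argument is given in unary. For bounds $s,t$ we
formalize $\TIME(t)\subseteq\SIZE(s^{O(1)})$ in the two ways introduced
in~\cite{am}, using a universal machine that simulates $t(n)$ steps. The
{\em $\alpha$-formalization} says that circuits of size $s(n)^c$ decide whether
this machine accepts. It needs set variables, hence the two-sorted theory
$\Sa^1_2(\alpha)$. The {\em $\mu$-formalization} says that such circuits describe
the computations of the machine, and it needs no set variables. The corresponding
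lower bounds deny these statements for all $c\in\N$. Precise definitions are in
Section~\ref{sec:form}.

\begin{theorem}\label{thm:main}
Let $s,t$ be bounds with $n\le s(n)$ and $t(n)\le 2^n$.
\begin{enumerate}\itemsep=0pt
\item[(a)] If $t\neq s^{O(1)}$, then $\Sa^1_2(\alpha)+\APV$ is consistent with the
$\mu$- and the $\alpha$-formalization of $\TIME(t)\not\subseteq\SIZE(s^{O(1)})$.
Both hold in one model, at all sufficiently large lengths.
\item[(b)] If $t=s^{O(1)}$, then $\Sa^1_2+\APV$ proves the $\mu$-formalization of
$\TIME(t)\subseteq\SIZE(s^{O(1)})$ for some exponent $c$.
\end{enumerate}
\end{theorem}

\noindent Here $t\neq s^{O(1)}$ means that for every $k$ there are infinitely many
$n$ with $t(n)>s(n)^k$. The two extreme cases are $s(n)=n$ and $t(n)=2^n$:

\begin{corollary}\label{cor:main}
$\Sa^1_2+\APV$ is consistent with
\begin{enumerate}\itemsep=0pt
\item[(a)] $\TIME(t)\not\subseteq\io\Ppoly$, for every bound $t(n)\le 2^n$ that is
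not $n^{O(1)}$;
\item[(b)] $\TIME(2^n)\not\subseteq\io\SIZE(s)$, for every bound
$n\le s(n)\le 2^{o(n)}$.
\end{enumerate}
\end{corollary}

\noindent For example, (a) applies when $t(n)$ grows like $n^{\log^*n}$. The
theorem of~\cite{am} is the case $s(n)=n$, $t(n)=2^n$ without the axioms $\APV$.
These axioms include all true $\forall\Pi^b_1$-sentences, among them the
consistency statements of all consistent polynomial-time axiomatized theories.

For $\EXP$ we can strengthen induction as well. Call a bound $b$ {\em
subpolynomial} if for every $k$ we have $b(n)^k\le n$ for all large $n$.

\begin{theorem}\label{thm:ind}
Let $\Ta$ extend $\Sa^1_2(\alpha)+\APV$ by the following schemes, for all
subpolynomial bounds $b$ and all lengths $n$:
\begin{center}
$\Sigma^b_1(\alpha)$-induction up to $2^{b(n)}$\quad and\quad
$\Sigma^b_2(\alpha)$-induction up to $b(n)$.
\end{center}
Then $\Ta$ is consistent with both formalizations of
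$\EXP\not\subseteq\io\Ppoly$.
\end{theorem}

\noindent For $b(n)=|n|$ the second scheme gives the theory $\Ra^2_2$. For
$b(n)=\lfloor n^{\varepsilon}\rfloor$, with any fixed $\varepsilon>0$, the two
schemes would give all of $\Ta^1_2$ and $\Sa^2_2$.

\bigskip\noindent\textbf{Methods.}
We use witnessing instead of G\"odel's theorem. As noted in~\cite[Section~7]{am},
witnessing with $\NP$-queries runs into the open problem
$\EXP\not\subseteq\PT^{\NP}_{\mathrm{tt}}$. We work with a more restrictive model of
computation, the student-teacher game~\cite{kra92,pudlak}. An $\Sa^1_2$-proof that
a computation is described by a circuit yields a polynomial-time {\em student},
who finds such a circuit in polynomially many rounds. In each round she proposes a
circuit, and a {\em teacher} replies with a position where the described
computation violates the transition rules. We build a computation for which no such
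student exists.

The computation simulates the student and makes each of her proposals wrong. This
much is the diagonalization against exact learners of Klivans, Kothari and
Oliveira~\cite{kko}. The difficulty is that a wrong value is not a legal reply.
The teacher must exhibit a {\em local} violation, and so has to search the very
computation that it is part of. Scanning the past would multiply the running time
by a polynomial in every round, which is far too much for polynomially many rounds.

We therefore divide the computation into blocks of small space, each with random
access to the earlier blocks. Inside a block, binary search finds a step where the
proposal departs from the truth, as in refereed games~\cite{fk}. Either this step
is a local violation, or it reads a wrong value from an earlier block, and the
search moves there. The cost is only logarithmic in the length of a block. So the
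search fits into one more block of the same length. As in~\cite{am}, the lower
bound holds in the resulting model because some computation is not described by any
circuit of the model.

\bigskip\noindent\textbf{Additional contributions.}
We do not reach $\Ta^1_2$, and we do not answer the question of~\cite{am} whether
$\Sa^1_2$ is consistent with $\PSPACE\not\subseteq\Ppoly$. We show that, in the
presence of $\APV$, both steps face known barriers. The second would prove
$\PT\neq\PSPACE$. The first would prove that polynomial local search cannot find
circuits for $\EXP$, and we give an oracle relative to which it can.

\bigskip\noindent\textbf{Outline.}
Section~\ref{sec:machines} constructs the computation and a formally verified
machine that carries it out. Section~\ref{sec:form} defines the formalizations.
Section~\ref{sec:cons} proves Theorems~\ref{thm:main} and~\ref{thm:ind},
Section~\ref{sec:barriers} treats the barriers, and Section~\ref{sec:concl} lists
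what remains open.

\section{Preliminaries}

We follow the notation of~\cite{am} and refer to~\cite{buss,krabuch} for
background.

\subsection{Bounded arithmetic}

All theories have the symbols $\PV$ for polynomial-time functions. The theory
$\Sa^1_2(\alpha)$ also has set variables, with quantifiers $\exists_2,\forall_2$,
and the symbols $\PV(\alpha)$ for polynomial-time oracle functions. It proves
induction and bounded comprehension for $\Delta^b_1(\alpha)$-formulas, that is, for
quantifier-free $\PV(\alpha)$-formulas without set equalities. We identify a set
with its characteristic function. We write $n\in\Log$ if $n>1$ and $n=|y|$ for some
$y$. Pairing $\langle x,y\rangle$ is Cantor's, and is iterated for longer tuples.

Over $\Sa^1_2$, the theory $\APV$ axiomatizes the true $\forall\Pi^b_1$-sentences.
A bound $t$ is represented by a symbol for $y\mapsto t(|y|)$. In a model of $\APV$,
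bounds are nondecreasing, and an inequality between bounds that is true for all
large $n$ holds at all nonstandard lengths.

A {\em cut} of a model is an initial segment closed under the $\PV$-functions.
Bounded formulas are absolute between a model and its cuts. Hence a cut of a model
of $\Sa^1_2+\APV$ is again such a model.

\medskip\noindent\textbf{Circuits.}
We write $C(v)\in\{0,1\}$ for the value of the circuit $C$ on $v$. It is $0$ if $C$
is not a circuit or $v$ is too long. The circuit $C_y$ results from $C$ by fixing a
first input to $y$, and $C(\cdot)$ is the set of all $v$ with $C(v)=1$. For a model
$N$ let $\CC_N:=\{C(\cdot)\mid C\in N\}$.

\begin{lemma}[{\cite[Lemma~2.5]{am}}]\label{lem:CN}
If $N\models\Sa^1_2$, then $(N,\CC_N)\models\Sa^1_2(\alpha)$.
\end{lemma}

\noindent\textbf{Quasi-polynomial theories.}
The theory $\Sa^1_3$ is defined like $\Sa^1_2$ in the language with the additional
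function $x\#_3y=2^{|x|\#|y|}$. In this language, $\Ra^2_3$ is given by
$\Sigma^b_2$-induction up to double lengths $||x||$. The following result is used
only for Theorem~\ref{thm:ind}.

\begin{theorem}[Buss, Kraj\'i\v{c}ek, Takeuti~\cite{bkt}]\label{thm:bkt}
$\Ra^2_3$ is a $\forall\Sigma^b_2$-conservative extension of $\Sa^1_3$.
\end{theorem}

\subsection{Explicit machines}

Machines are deterministic multitape Turing machines. A computation is coded by a
set that lists its configurations, and halting configurations are repeated. That
$Z$ is a partial computation of $M$ on $x$ is expressed by a
$\Pi^b_1(\alpha)$-formula. It says that the first configuration is the initial one
and that every other one is the successor of the preceding one. The machine $M$ is
an {\em explicit $\EXP$-machine witnessed by} the term $t_M(x)$ if
$\Sa^1_2(\alpha)$ proves that its partial computations on $x$ respect $t_M(x)$ as a
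time and space bound. Explicit $\PT$- and $\PSPACE$-machines are defined
similarly~\cite[Definition~2.7]{am}. Every $\PV$-function is provably computed by an
explicit $\PT$-machine~\cite[Lemma~18]{abm}.

Let $M_1$ be the universal explicit $\EXP$-machine of~\cite{am}. On input
$\langle M,x,u\rangle$ it simulates $u$ steps of $M$ on $x$, in time polynomial in
$u+|M|+|x|$.

\begin{lemma}[{\cite[Lemma~3.2]{am}}]\label{lem:M1}
Let $M$ be an explicit $\EXP$-machine witnessed by $t_M$. Then $\Sa^1_2(\alpha)$
proves that $M$ has an accepting (rejecting) computation on $x$ if and only if
$M_1$ has an accepting (rejecting) computation on $\langle M,x,t_M(x)\rangle$.
\end{lemma}

\subsection{Witnessing}

The next theorem is due to Pudl\'ak~\cite{pudlak} and Kraj\'i\v{c}ek~\cite{kra92}.
We recall a proof to show that the axioms $\APV$ do no harm.

\begin{theorem}\label{thm:wit}
Let $\theta$ be a quantifier-free $\PV$-formula, let $u$ be among the variables
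$\bar z$, and assume
$$
\Sa^1_2+\APV\vdash\exists C\ \forall p{<}u\ \theta(\bar z,C,p).
$$
Then there are a polynomial-time function $S$ and $k\in\N$ such that for all
$\bar z$ in $\N$ and all sequences $p_0,p_1,\ldots<u$ there is $r<(|\bar z|+2)^k$
with $\theta\big(\bar z,S(\bar z,p_0,\ldots,p_{r-1}),p_r\big)$.
\end{theorem}

\begin{proof}
We may assume that the proof uses a single sentence $\forall y\,\psi(y)$ of $\APV$.
Let $h^X(u,C)$ be the number whose $j$-th bit is $X(\langle C,j\rangle)$ for
$j<|u|$. Then $\Sa^1_2(\alpha)$ proves
$$
\exists y\,\exists C\ \big(\neg\psi(y)\ \vee\ h^X(u,C)\ge u\ \vee\
\theta(\bar z,C,h^X(u,C))\big).
$$
By the relativized form of Buss' witnessing theorem, a polynomial-time algorithm
with input $\bar z$ finds such $y,C$ for every oracle $X$. The first disjunct is
never true.

The student $S$ simulates this algorithm. When it queries some
$\langle C,j\rangle$ with a new $C$, she proposes $C$. She uses the bits of the
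reply to answer all queries with this $C$. At the end she proposes the output
$C^*$, if it is new. The replies are those of $h^X$ for some finite set $X$. Hence
the reply $p$ to $C^*$ satisfies $\theta(\bar z,C^*,p)$.
\end{proof}

\section{A self-inspecting computation}\label{sec:machines}

\subsection{Recurrences}

It is convenient to work first with a model of computation in which the whole past
can be accessed in one step.

\begin{definition}
A {\em rule} $R$ consists of a polynomial $m$ and $\PV$-functions $\qry$ and
$\out$, the latter Boolean. The bit $R^Y(w,v)$ is computed as follows. Start with
the empty string $\sigma$. For $m(|w|)$ times, compute $q:=\qry(w,v,\sigma)$ and
append to $\sigma$ the bit $Y(q)$ if $q<v$, and $0$ otherwise. Return
$\out(w,v,\sigma)$. We set
$$
\Sol(Y,w,u)\ :=\ \forall v{<}u\ \ Y(v)=R^Y(w,v).
$$
A number $p$ is a {\em $w$-error} of a circuit $C$ if $C(p)\neq R^{C(\cdot)}(w,p)$.
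\end{definition}

Being a $w$-error is a quantifier-free $\PV$-property of $p,w,C$. For each
$w\in\N$ there is exactly one sequence $Y$ with $Y(v)=R^Y(w,v)$ for all $v$. We
call it the {\em solution} for $w$.

\subsection{A teacher that defeats every student}

For $w=\langle e,z\rangle$ let $\hyp(w,p_0,\ldots,p_{r-1})$ be the output of the
machine with code $e$ on input $(w,p_0,\ldots,p_{r-1})$ if it halts within $w$
steps, and $0$ otherwise. Note that the time allowed is the {\em value} of $w$. In
particular, the output has length at most $w$.

\begin{theorem}\label{thm:teacher}
There are a rule $R$ and $d\in\N$ such that for all sufficiently large $w$ there
are $p_0,\ldots,p_{w-1}<w^d$ with the following property. For every $r<w$, the
number $p_r$ is a $w$-error of $C_r:=\hyp(w,p_0,\ldots,p_{r-1})$.
\end{theorem}

\begin{proof}
The solution will consist of $2w$ {\em blocks}, each made of $H$ {\em rows} of $L$
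bits. We choose $H$ and $L$ below. Bit $j$ of row $h$ of block $i$ has position
$$
[i,h,j]:=(iH+h)L+j\qquad(i<2w,\ h<H,\ j<L).
$$
Let $\ell:=|2wHL|$. Block $i$ will be the computation of an oracle machine $Q$ whose
oracle consists of the earlier blocks.

\bigskip\noindent\textbf{Coding.}
The machine $Q$ has one tape with several tracks. One of them is a binary {\em
address track}. Its first $\ell$ cells, least significant bit first, form the {\em
address}. Each transition may depend on the oracle's bit at the current address.
The output of $Q$ is the address at the time it halts.

A row codes a configuration by a constant number $\gamma$ of bits per cell. They
give the symbols in the cell, whether the head is there, and if so the state. The
first of them is the bit on the address track. Thus every string $\rho$ of $L$ bits
has an address $q(\rho)$, whose least significant bit is bit $0$ of $\rho$. Each bit
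of the successor of $\rho$ is a fixed function of the oracle's answer and of the
bits of at most three adjacent cells. We extend these functions arbitrarily to
strings that code no configuration. Halting configurations are their own
successors.

\bigskip\noindent\textbf{Description of $Q$.}
On input $(w,i,L,H)$ and with oracle $X$, the machine sets $r:=\lfloor i/2\rfloor$
and $o:=[2r,H-1,0]$. Then it proceeds as follows.
\begin{enumerate}\itemsep=0pt
\item Read from $X$ the addresses $p_0,\ldots,p_{r-1}$ of the last rows of the
blocks $1,3,\ldots,2r-1$. Compute $C:=\hyp(w,p_0,\ldots,p_{r-1})$.
\item If $i=2r$, output $1-C(o)$.
\item If $i=2r+1$, call a row {\em good} if $C$ and $X$ agree at all its positions,
and {\em bad} otherwise. Set $v:=o$ and repeat the following at most $2w$ times,
where $v$ lies in row $h$ of block $i'$.
\begin{enumerate}\itemsep=0pt
\item If row $0$ of block $i'$ is bad, output a position in it where $C$ and $X$
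differ.
\item Otherwise find by binary search a number $h'$ with $0<h'\le h$ such that, in
block $i'$, row $h'-1$ is good and row $h'$ is bad. Let $q$ be the address of row
$h'-1$.
\item If $q<[i',0,0]$ and $C(q)\neq X(q)$, set $v:=q$ and start the next iteration.
Otherwise output a position in row $h'$ where $C$ and $X$ differ.
\end{enumerate}
\end{enumerate}
If a search fails or the iterations run out, $Q$ outputs $0$.

\bigskip\noindent\textbf{Time and space.}
The machine tests a row bit by bit, using a counter, and never stores a row. It
stores only $p_0,\ldots,p_{r-1}$, the circuit $C$, a constant number of $\ell$-bit
numbers, and the work space for computing $\hyp$ and evaluating $C$. It makes
$O(w\ell)$ tests of rows. Hence there is a constant $k$ such that, for every oracle,
$Q$ uses
$$
\text{at most $(w+\ell)^k$ cells}\qquad\text{and}\qquad
\text{at most $(w+\ell+L)^k$ steps.}
$$
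The constant does not depend on $L$ and $H$, as these are inputs. The point is that
the space depends on $L$ only through $\ell$, and the time depends on $H$ only
through $\ell$. Now set
$$
L:=\gamma w^{k+1},\qquad H:=w^{k(k+2)}.
$$
Then $\ell=O(\log w)$. So for large $w$ every configuration fits into a row, and $Q$
halts in fewer than $H$ steps. Choose $d$ with $2wHL\le w^d$ for large $w$.

\bigskip\noindent\textbf{The rule.}
For $v\ge 2wHL$ let $R^Y(w,v):=0$. For $v=[i,0,j]$ let it be bit $j$ of the initial
configuration of $Q$ on $(w,i,L,H)$. For $v=[i,h,j]$ with $h>0$, let $\rho$ be row
$h-1$ of block $i$ of $Y$, and let
$$
a:=\begin{cases}Y(q(\rho))&\text{if }q(\rho)<[i,0,0],\\ 0&\text{otherwise.}\end{cases}
$$
Then $R^Y(w,v)$ is bit $j$ of the successor of $\rho$ under the answer $a$. This
takes polynomial time and $O(\ell)$ queries, all below $v$. So it defines a rule.

\bigskip\noindent\textbf{Correctness.}
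Let $Y$ be the solution for $w$. By induction on the rows, block $i$ of $Y$ is the
computation of $Q$ on $(w,i,L,H)$ with the oracle $Y$ restricted to the blocks below
$i$. Let $p_r$ be the output in block $2r+1$. Then in blocks $2r$ and $2r+1$, Step~1
computes $C=C_r$. By Step~2, $Y(o)=1-C(o)$.

Consider Step~3 in block $2r+1$. At the start of every iteration, $v$ lies in a
block $i'\le 2r$ and $C(v)\neq Y(v)$. This holds for $v=o$ and is preserved by~(c).
So all queries are answered according to $Y$. Moreover the row of $v$ is bad, so the
binary search in~(b) succeeds. The block $i'$ decreases from one iteration to the
next. Therefore the loop ends in~(a) or~(c), with a position $p_r<2wHL$ such that
$C(p_r)\neq Y(p_r)$.

If it ends in~(a), the value of the rule at $p_r$ does not depend on the oracle. If
it ends in~(c), this value depends only on row $h'-1$ and, in case $q<[i',0,0]$, on
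the bit at $q$. At all these positions $C$ agrees with $Y$. In both cases
$$
R^{C(\cdot)}(w,p_r)=R^Y(w,p_r)=Y(p_r)\neq C(p_r),
$$
so $p_r$ is a $w$-error of $C_r$.
\end{proof}

From now on $R$ and $d$ are as in Theorem~\ref{thm:teacher}.

\subsection{A formally verified machine}

The proof above did not have to be formalized. What has to be formalized is the
passage from rules to Turing machines. It works for every rule, and we use the
clocking technique from the proof of~\cite[Theorem~3.1]{am}.

\begin{lemma}\label{lem:D}
There is an explicit $\EXP$-machine $D$, witnessed by a term $t_D(x)=(x+2)^k$ with
$k\ge1$, such that $\Sa^1_2(\alpha)$ proves:
\begin{enumerate}\itemsep=0pt
\item[(a)] if $D$ has a halting computation on $\langle w,u\rangle$, then
$\exists_2Y\ \Sol(Y,w,u)$;
\item[(b)] if $\exists_2Y\ \Sol(Y,w,u)$, then $D$ has an accepting computation on
$\langle w,u\rangle$.
\end{enumerate}
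\end{lemma}

\begin{proof}
Let $x=\langle w,u\rangle$ and write $m$ for $m(|w|)$.

\bigskip\noindent\textbf{Description of $D$.}
The machine has a {\em history tape}, whose cell $q+1$ is meant to hold $Y(q)$. It
runs through {\em stages} $v<u$. Each stage consists of {\em sweeps} $i\le m$, and
each sweep of $2u$ {\em beats}. During a sweep the history head moves from cell $0$
to cell $u$ and back, one cell at the end of each beat. The beats are numbered
consecutively by $\beta<B:=2u^2(m+1)$. The stage, the sweep and the position of the
history head are thus $\PV$-functions of $x$ and $\beta$.

On its other tapes $D$ stores $x$, $\beta$ and a string $\sigma$ of $m$ bits, which
is reset to $0^m$ between stages. A beat of sweep $i$ of stage $v$ does the
following.
\begin{itemize}\itemsep=0pt
\item If $i<m$, it computes $q:=\qry(w,v,\sigma{\restriction}i)$, where
$\sigma{\restriction}i$ consists of the bits $0,\ldots,i-1$. If $q<v$, the head is on
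cell $q+1$, and this cell holds $1$, it sets bit $i$ of $\sigma$ to $1$.
\item If $i=m$ and the head is on cell $v+1$, it writes $\out(w,v,\sigma)$ there.
\end{itemize}
Nothing else changes the history tape. After the last beat $D$ accepts.

So a beat applies a fixed $\PV$-function to $x,\beta,\sigma$ and the scanned symbol.
We implement it by an explicit $\PT$-machine that cleans its work tapes and returns
their heads. We pad it with a unary clock, so that every beat takes exactly $T_1$
steps. A preparation of $T_0$ steps sets up the clock and the stored values. Both
$T_0$ and $T_1$ are $\PV$-functions of $x$, polynomially bounded in $|x|$.

\bigskip\noindent\textbf{Time and space.}
Argue in $\Sa^1_2(\alpha)$ and let $Z$ be a partial computation of $D$ on $x$. The
{\em local part} of a configuration consists of the state, the head positions, and
the first $T_0+T_1+1$ cells of each work tape other than the history tape. It is
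coded by a number, which a $\PV(\alpha)$-function reads off $Z$. Hence all inductions
below are $\Delta^b_1(\alpha)$-inductions.

By induction on the steps of a beat, the local parts in $Z$ follow the run of the
$\PT$-machine that implements the beat. The same holds for the preparation. By
induction on $\beta$ we get, as far as $Z$ reaches: at time $T_0+\beta T_1$ the local
part is the one intended for the start of beat $\beta$, with some string
$\sigma_\beta$ in the role of $\sigma$. This does not depend on what the history tape
holds. So $D$ accepts at time $T_0+BT_1+O(1)$, and its heads stay below
$T_0+T_1+u+2$. Both numbers are less than $(x+2)^k$ for a suitable $k$. Thus $D$ is
explicit.

\bigskip\noindent\textbf{Proofs.}
For a set $Y$ and a beat $\beta$ in sweep $i$ of stage $v$, define a string
$\sigma^Y_\beta$ of $m$ bits as follows. Its first $i$ bits are the first $i$ answers
in the computation of $R^Y(w,v)$. If $i<m$ and the cell of the next query has been
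scanned in an earlier beat of this sweep, then bit $i$ is the next answer. All other
bits are $0$. This is a $\PV(\alpha)$-function.

To prove (a), let $Z$ be halting. By comprehension let $Y$ be the set of $q<u$ such
that cell $q+1$ holds $1$ at the end of stage $q$. For fixed $q$, induction on time
shows that this cell does not change after stage $q$. Now fix $v<u$. Throughout stage
$v$, each cell $q+1$ with $q<v$ holds $1$ if and only if $Y(q)=1$. Induction on the
beats $\beta$ of the stage therefore gives $\sigma_\beta=\sigma^Y_\beta$. Hence the
bit written in the last sweep is $R^Y(w,v)$, and it equals $Y(v)$ by the definition
of $Y$.

To prove (b), assume $\Sol(Y,w,u)$ and define $Z$ as follows. At the start of beat
$\beta$ the stored values are $x,\beta,\sigma^Y_\beta$. Cell $q+1$ of the history tape
holds $Y(q)$ if some earlier beat writes on it, and is blank otherwise. The
configurations inside a beat, or inside the preparation, are obtained by simulating
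polynomially many steps. After the last beat $Z$ accepts. Each bit of $Z$ is given by
a $\PV(\alpha)$-function, so $Z$ exists by comprehension. Inside a beat, each
configuration is the successor of the preceding one by definition. At the end of a
beat this follows from the correctness of the $\PT$-machine and the definition of
$\sigma^Y_{\beta+1}$. For a beat that writes in stage $v$ we also use
$Y(v)=R^Y(w,v)$.
\end{proof}

\section{Formalizations of circuit lower bounds}\label{sec:form}

\begin{definition}
Let $s,t$ be bounds and $c\in\N$. A {\em $(t,n)$-instance} is a number
$\langle M,x,u\rangle$ with $M,x<2^n$ and $u\le t(n)$. Letting $y$ range over
$(t,n)$-instances, set
\begin{eqnarray*}
\mu_t(n,C)&:=&\forall y\ \q{$C_y(\cdot)$ is a halting computation of $M_1$ on $y$},\\
\alpha_t(n,C)&:=&\forall y\ \big(C(y)=1\leftrightarrow
\exists_2Z\ \q{$Z$ is an accepting computation of $M_1$ on $y$}\big),\\
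\mu^c_{s,t}&:=&\forall n{\in}\Log\ \big(s(n)\in\Log\to\exists C{<}2^{s(n)^c}\ \mu_t(n,C)\big).
\end{eqnarray*}
The sentence $\alpha^c_{s,t}$ is defined likewise from $\alpha_t$. The $\mu$- and the
$\alpha$-formalization of $\TIME(t)\not\subseteq\SIZE(s^{O(1)})$ are
$\{\neg\mu^c_{s,t}\mid c\in\N\}$ and $\{\neg\alpha^c_{s,t}\mid c\in\N\}$.
\end{definition}

In the standard model these theories express the lower bound up to the polynomial
overhead of universal simulation. The condition $s(n)\in\Log$ is vacuous for
$s(n)=n$. For larger $s$ it prevents the lower bound from holding merely because the
model has no circuits as large as $s(n)$. We shall obtain the following
almost-everywhere form of both lower bounds.

\begin{definition}
A model $(N,\CC_N)$ is {\em $(s,t)$-hard} if there is $n_0\in\Log$ with
$s(n_0)\in\Log$ such that $\mu_t(n,C)$ and $\alpha_t(n,C)$ are false for all
$n\in\Log$ with $n\ge n_0$ and all $C\in N$.
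\end{definition}

\begin{remark}\label{rem:am}
The sentences $\mu^c_{M_1}$ and $\alpha^c_{M_1}$ of~\cite{am} ask, at length $m$, for
a circuit that works for all inputs $y<2^m$. Let $t(n)=2^n$. All $(t,n_0)$-instances
have length $O(n_0)$. So in an $(s,t)$-hard model no such circuit exists for any
sufficiently large $m$. Hence the model satisfies both formalizations of
$\EXP\not\subseteq\Ppoly$ from~\cite{am}, and their almost-everywhere versions.
\end{remark}

We now connect the formalizations with the rule $R$. Call $(w,u)$ a {\em hard pair}
in $N$ if no $C\in N$ satisfies $\Sol(C(\cdot),w,u)$.

\begin{lemma}\label{lem:hard}
Let $s,t$ be bounds with $n\le s(n)$ and $t(n)\le2^n$, and let
$N\models\Sa^1_2+\APV$. Assume that $n_0$ and $s(n_0)$ are lengths in $N$, and that
$(w,u)$ is a hard pair with $t_D(\langle w,u\rangle)\le t(n_0)$. Then $n_0$ is
nonstandard and $(N,\CC_N)$ is $(s,t)$-hard.
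\end{lemma}

\begin{proof}
We work in $(N,\CC_N)$, a model of $\Sa^1_2(\alpha)$ by Lemma~\ref{lem:CN}. Let
$$
J:=\{v\le u\mid\exists_2Y\ \Sol(Y,w,v)\}.
$$
Then $0\in J$, and $u\notin J$ because the pair is hard. If $v\in J$ is witnessed by
$Y$, then $v+1\in J$. Indeed, change $Y$ at position $v$ to $R^Y(w,v)$. The new set
exists by comprehension, and the rule does not see the change at any position up to
$v$. It follows that $u$ is nonstandard, and hence so is $n_0$.

Let $n\ge n_0$ be a length. For $v\le u$ put
$y_v:=\big\langle D,\langle w,v\rangle,t_D(\langle w,v\rangle)\big\rangle$. This is a
$(t,n)$-instance, because $D$ is standard and
$\langle w,v\rangle<t_D(\langle w,v\rangle)\le t(n)\le 2^n$. By Lemmas~\ref{lem:M1}
and~\ref{lem:D} the following are equivalent: $v\in J$; the machine $M_1$ has an
accepting computation on $y_v$; it has a halting computation on $y_v$.

If $\mu_t(n,C)$ holds, then $C_{y_u}(\cdot)$ is a halting computation of $M_1$ on
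$y_u$. So $u\in J$, a contradiction. If $\alpha_t(n,C)$ holds, then
$J=\{v\le u\mid C(y_v)=1\}$. Quantifier-free induction gives $u\in J$, again a
contradiction.
\end{proof}

The last step, using a circuit to make induction available, goes back to~\cite{abm}.

\section{Consistency}\label{sec:cons}

\subsection{Time versus size}

Everything rests on the existence of small hard pairs.

\begin{theorem}\label{thm:pair}
Let $s,t$ be bounds with $n\le s(n)$ and $t\neq s^{O(1)}$. Then there is
$N\models\Sa^1_2+\APV$ with lengths $n_0$ and $s(n_0)$, and with a hard pair $(w,u)$
such that $t_D(\langle w,u\rangle)\le t(n_0)$.
\end{theorem}

\begin{proof}
Otherwise $\Sa^1_2+\APV$ proves the following formula with the free variables
$\bar z=(y,y',w,u)$:
\begin{equation}\label{eq:provable}
\exists C\ \forall p{<}u\ \Big(|y'|=s(|y|)\ \wedge\ t_D(\langle w,u\rangle)\le t(|y|)
\ \to\ C(p)=R^{C(\cdot)}(w,p)\Big).
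\end{equation}
Choose $S$ and $k$ by Theorem~\ref{thm:wit}. Let $e$ be the code of the following
machine. On input $(w,p_0,\ldots,p_{r-1})$ it decodes $w$ as
$\langle e',\langle n,z\rangle\rangle$ and outputs
$$
S(\bar z,p_0,\ldots,p_{r-1})\qquad\text{for}\quad
\bar z:=\big(2^n-1,\ 2^{s(n)}-1,\ w,\ w^d\big).
$$
There is $j\ge1$ with the following property. Whenever $n\ge 2$ and $|w^d|\le s(n)$,
the number of rounds $(|\bar z|+2)^k$ is at most $s(n)^j$, and in each of these rounds
the machine $e$ halts within $s(n)^j$ steps, provided the $p_i$ are less than $w^d$.
Set
$$
w:=\big\langle e,\langle n,s(n)^j\rangle\big\rangle,\qquad u:=w^d.
$$
Then $s(n)^j\le w\le s(n)^{O(1)}$. Hence $|w^d|\le s(n)$ for large $n$, and
$t_D(\langle w,u\rangle)\le s(n)^{O(1)}$. Since $t\neq s^{O(1)}$, there are
arbitrarily large $n$ with $t_D(\langle w,u\rangle)\le t(n)$. Fix one that is large
enough for these estimates and for Theorem~\ref{thm:teacher}. Then $\bar z$ satisfies
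the premise of the implication in~\eqref{eq:provable}.

Take $p_0,\ldots,p_{w-1}<u$ from Theorem~\ref{thm:teacher}. For
$r<(|\bar z|+2)^k\le w$ the machine $e$ halts within $w$ steps, so
$$
\hyp(w,p_0,\ldots,p_{r-1})=S(\bar z,p_0,\ldots,p_{r-1}).
$$
The number $p_r$ is a $w$-error of this circuit. So the student is refuted in every
round, contrary to Theorem~\ref{thm:wit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), take $N$ from Theorem~\ref{thm:pair}. By Lemmas~\ref{lem:CN}
and~\ref{lem:hard}, $(N,\CC_N)$ is an $(s,t)$-hard model of $\Sa^1_2(\alpha)+\APV$.

For (b), assume $t=s^{O(1)}$. Then $M_1$ halts on all $(t,n)$-instances within
$s(n)^{O(1)}$ steps. So any given bit of the code of such a computation can be
computed in time $s(n)^{O(1)}$. Hence there are $c\in\N$ and a $\PV$-function which,
given $n>1$ and $s(n)$ in unary, outputs a circuit $C<2^{s(n)^c}$ with $\mu_t(n,C)$.
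That it does so is a true $\forall\Pi^b_1$-sentence, and this sentence implies
$\mu^c_{s,t}$.
\end{proof}

Corollary~\ref{cor:main} follows, as the model in (a) is $(s,t)$-hard.

\subsection{Stronger induction}

The idea is that induction up to a large number is length induction in a model where
this number is a length. We then pass to a cut.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
The subpolynomial bounds include $|n|$. They are closed under sums, products, and the
passage from $b(n)$ to $b(n^k)$. Apply Theorem~\ref{thm:pair} with $t(n)=2^n$ and
$s(n)=n+2^{\lfloor\sqrt n\rfloor}$ to get $N,n_0,w,u$. By Lemma~\ref{lem:hard}, $n_0$
is nonstandard. So $2^{b(n_0)}\le s(n_0)$ for every subpolynomial $b$.

\medskip\noindent\textbf{First step.} Let
$$
K:=\{z\in N\mid\ ||z||\le b(n_0)\text{ for some subpolynomial }b\}.
$$
This is a cut. It contains $2^{n_0}$, and thus $w$ and $u$. All the numbers
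$2^{b(n_0)}$ are lengths in $K$. The cut is closed under $\#_3$, because
$||x\#_3y||\le||x||\cdot||y||+2$. On $K$ the function $\#_3$ agrees with a
$\PV$-function that has the parameter $2^{s(n_0)}\in N$. Hence length induction in $N$
gives $K\models\Sa^1_3+\APV$.

Consider the following theory $\Delta$ in new constants $y,w,u$ and $y_b$, one for each
subpolynomial $b$:
$$
t_D(\langle w,u\rangle)\le 2^{|y|},\qquad |y_b|=2^{b(|y|)},\qquad
\forall C\ \neg\Sol(C(\cdot),w,u).
$$
The model $K$ shows that $\Sa^1_3+\APV+\Delta$ is consistent.

\medskip\noindent\textbf{Second step.} We claim that $\Ra^2_3+\APV+\Delta$ is consistent
too. Otherwise, by compactness, $\Ra^2_3$ proves a formula
$$
\exists z\,\neg\psi(z)\ \vee\ \neg\delta\ \vee\ \exists C\ \Sol(C(\cdot),w,u).
$$
Here $\forall z\,\psi(z)\in\APV$, the formula $\delta$ is a conjunction of
quantifier-free members of $\Delta$, and the constants are read as variables. By
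Parikh's theorem, $z$ and $C$ can be bounded by terms. The result is a
$\Sigma^b_2$-formula. By Theorem~\ref{thm:bkt} it is provable in $\Sa^1_3$, which
contradicts the first step.

\medskip\noindent\textbf{Third step.} Let $K'\models\Ra^2_3+\APV+\Delta$, and let $N'$ be
the cut of all $z\in K'$ with $|z|\le|y|^k$ for some $k\in\N$. Then
$N'\models\Sa^1_2+\APV$. The pair $(w,u)$ lies in $N'$ and is hard there, as $\Sol$ is
bounded. By Lemma~\ref{lem:hard}, $(N',\CC_{N'})$ is $(n,2^n)$-hard. By
Remark~\ref{rem:am} it satisfies both formalizations of $\EXP\not\subseteq\io\Ppoly$.

It remains to check induction. Let $b$ be subpolynomial and let $n$ be a length in $N'$,
say $n\le|y|^k$. For the bound $b'(m):=b(m^k)$ we have, in $K'$,
$$
2^{b(n)}\le|y_{b'}|\qquad\text{and}\qquad b(n)\le||y_{b'}||.
$$
So $K'$ satisfies $\Sigma^b_1$-induction up to $2^{b(n)}$ and $\Sigma^b_2$-induction up
to $b(n)$. By absoluteness so does $N'$. Set parameters from $\CC_{N'}$ can be replaced
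by the circuits that define them, so the two-sorted schemes hold in $(N',\CC_{N'})$.
\end{proof}

\section{Barriers}\label{sec:barriers}

For an explicit machine $M$, let $\mu^c_M$ be the sentence from~\cite{am}. It says that
for every $n\in\Log$ some $C<2^{n^c}$ {\em describes $M$ at length $n$}, meaning that
$C_x(\cdot)$ is a halting computation of $M$ on $x$ for all $x<2^n$.

\begin{proposition}
If $\Sa^1_2+\APV$ is consistent with $\{\neg\mu^c_M\mid c\in\N\}$ for some explicit
$\PSPACE$-machine $M$, then $\PT\neq\PSPACE$.
\end{proposition}

\begin{proof}
The bits of the computations of $M$ can be computed in polynomial space. If
$\PT=\PSPACE$, then a $\PV$-function produces circuits that describe $M$. Its
correctness is a true $\forall\Pi^b_1$-sentence and implies $\mu^c_M$ for some $c$.
\end{proof}

We turn to $\Ta^1_2$. A {\em sink} of a function $f$ on $\{0,\ldots,2^\ell-1\}$ is a
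number $r$ such that $f(r)\le r$, and either $r=0$ or $r'<f(r')=r$ for some $r'$. Finding
a sink is a standard polynomial local search problem.

\begin{definition}
{\em Local search finds circuits for $M$} if there are a polynomial $\ell$ and functions
$f_n,G_n$ on $\{0,\ldots,2^{\ell(n)}-1\}$, uniformly computable in time polynomial in $n$,
such that for all $n>1$ the function $f_n$ maps this set into itself and $G_n(r)$
describes $M$ at length $n$ for every sink $r$ of $f_n$.
\end{definition}

\begin{proposition}\label{prop:pls}\
\begin{enumerate}\itemsep=0pt
\item[(a)] If local search finds circuits for $M_1$, then
$\Ta^1_2+\APV\vdash\mu^c_{M_1}$ for some $c\in\N$.
\item[(b)] For every exponential-time oracle machine $M$ there is an oracle $A$ such that,
relative to $A$, local search finds circuits for $M^A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In $\Ta^1_2$ there is a largest $r<2^{\ell(n)}$ that is $0$ or satisfies
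$r'<f_n(r')=r$ for some $r'$. It is a sink. That $G_n$ maps sinks to correct circuits of
polynomial size is a true $\forall\Pi^b_1$-sentence.

(b) We add pointers to Wilson's construction~\cite{wilson}. Let $M$ run in time $2^{n^k}$
on inputs below $2^n$, for $n>1$, and let $\ell(n):=n+n^k+1$. Divide the oracle into
disjoint {\em records} $(n,r)$ for $n>1$ and $r<2^{\ell(n)}$. A record stores a pointer
$f_n(r)$ and a table of bits indexed by pairs $(x,v)$. Let $G_n(r)$ be the oracle circuit
that looks up $(x,v)$ in the table of $(n,r)$.

We fix the records one by one. Each level $n$ has a current {\em end} $r_n$, initially
$0$. For $n=2,3,\ldots$ we run $M$ on all inputs $x<2^n$ not treated so far. Suppose a
query touches a record $(m,r)$ that is not yet fixed. We fix it with an all-zero table. If
$r\neq r_m$, we set $f_m(r):=r$. If $r=r_m$, we let $r'$ be the least number above $r$ with
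$(m,r')$ not yet fixed, set $f_m(r):=r'$, and make $r'$ the new end. When all inputs below
$2^n$ have been treated, we {\em close} level $n$. That is, we write their computations
into the table of $(n,r_n)$, give the remaining records of this level all-zero tables, and
set $f_n(r):=r$ in all records of the level not fixed before.

Until level $n$ is closed, its end is not fixed, but all its records below the end are. At
most $2^{n+n^k}$ queries are made during this time, so the end stays below $2^{\ell(n)}$.
No answer is ever changed, so the recorded computations are those of $M^A$. The only
candidates for a sink of $f_n$ are the successive ends, and all but the last point upwards.
So the last end is the only sink, and its table is correct.
\end{proof}

Thus Theorem~\ref{thm:ind} for $b(n)=\lfloor n^\varepsilon\rfloor$ would refute a statement
that is true relative to an oracle.

\section{Conclusion}\label{sec:concl}

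Theorem~\ref{thm:main} determines which simulations of deterministic time $t\le2^n$ by
circuits of size $s^{O(1)}$ are provable in $\Sa^1_2+\APV$: only the obvious ones. Two
natural strengthenings of our results remain open.

\begin{question}
Is $\Ta^1_2$ consistent with $\EXP\not\subseteq\Ppoly$? Is $\Sa^1_2$ consistent with
$\PT\not\subseteq\SIZE(n^k)$ for every fixed $k$?
\end{question}

The teacher of Theorem~\ref{thm:teacher} needs more time than the student it defeats. A
student extracted from $\Ta^1_2$ may use more rounds than the computation has steps. In the
second question the student may likewise run longer than the polynomial-time machine she
learns.

The barriers of Section~\ref{sec:barriers} concern theories that contain $\APV$. They do
not apply to $\Ta^1_2$ alone, or to the question of~\cite{am} about $\Sa^1_2$ and $\PSPACE$.
They suggest that an answer should exploit the unprovability of some true universal
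sentence, as the argument of~\cite{am} does.

\end{document}
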